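\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}[1]{\langle #1\rangle}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{examp}[theor]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The range of the invariant for AF-actions]{An Effros--Handelman--Shen theorem for actions of fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of deciding which ordered modules occur as the $K$-theoretic invariant of an inductive limit action on an AF-algebra. We prove that a countable ordered module over a based ring of finite rank is a direct limit of simplicial modules if and only if it is a dimension group, it satisfies one decomposition axiom for each basis element, and its quotients by invariant order ideals are flat. This determines the range of the invariant of Chen, Hern\'andez Palomares, and Jones for every unitary fusion category, and the range of the invariant of Handelman and Rossmann for every finite group. No simplicity or finiteness assumption is made on the AF-algebra or its traces. We make the conditions explicit for cyclic groups of prime order, and we determine which simple monotracial AF-algebras carry an AF-action of a given torsion-free fusion category.
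\end{abstract}

\maketitle

\section{Introduction}

Elliott's classification of AF-algebras \cite{Ell} has a well-known companion. Effros, Handelman, and Shen proved that the ordered groups occurring as invariants are exactly the countable, directed, unperforated groups with the Riesz decomposition property \cite{EHS}. Because of this theorem one can produce an AF-algebra by writing down an ordered group, without first finding a Bratteli diagram.

The classification has been extended to symmetries several times. Handelman and Rossmann classified locally representable actions of a compact group by an ordered module over its representation ring \cite{HR}. Elliott and Su treated all inductive limit actions of $\Z/2$ \cite{ES}, and Wang treated the actions of compact groups that fix each matrix summand \cite{Wan}. Finally, Chen, Hern\'andez Palomares, and Jones classified the AF-actions of an arbitrary unitary fusion category \cite{CHJ}, which include all inductive limit actions of finite groups. Their invariant is an ordered module over a ring with a distinguished finite basis. These theorems leave open the counterpart of \cite{EHS}.

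\medskip
\noindent\textbf{Question:} Which ordered modules are the invariants of AF-actions?
\medskip

By construction, the invariants are the direct limits of certain simplicial modules, and what is wanted is an intrinsic description of these limits. The closest earlier results known to us are the following. Stacey determined the range of the invariant for real AF-algebras \cite{Sta}; in our language this concerns one particular ring, with ten basis elements. Va\v{s} studied ordered modules over group rings, and characterized limits of simplicial modules by a version of Shen's criterion \cite{She}, which quantifies over all linear relations \cite{Vas}. Particular actions have been constructed in \cite{HR} and \cite{CHJ}. We know of no earlier answer for general fusion categories or general finite groups.

In this paper we answer the question for all unitary fusion categories. We prove in Theorem~\ref{t:main} that a countable ordered module $M$ over a based ring is a direct limit of simplicial modules if and only if three conditions hold: $M$ is a dimension group; $M$ satisfies the decomposition axiom (R) of Definition~\ref{d:riesz} for each of the finitely many basis elements; and $M/J$ is a flat module for each invariant order ideal $J$. Examples~\ref{e:fib} and~\ref{e:flat} show that the second condition cannot be omitted, and that in the third it is not enough to take $J=0$.

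The theorem of \cite{EHS} is an input to our proof, and as in \cite{EHS} the goal is to verify Shen's criterion. The verification itself is different. After preliminaries in Section~\ref{s:prelim}, we show in Section~\ref{s:tech} that a factorization found in a quotient can be subtracted off, and we establish the combinatorial lemma that makes our inductions terminate. Two extreme cases then remain. Modules of bounded multiplicity are handled in Section~\ref{s:bounded}. In Section~\ref{s:room} we treat maps that satisfy their positivity constraints with room to spare. Here flatness gives an integral factorization that need not be positive, a martingale argument gives a positive one that is only approximate, and the spare room lets us combine the two. The pieces are assembled in Section~\ref{s:main}.

In Section~\ref{s:actions} we return to $C^*$-algebras. Theorem~\ref{t:range} gives the range of the invariant of \cite{CHJ}, and Corollaries~\ref{c:groups} and~\ref{c:zp} specialize it to finite groups. Corollary~\ref{c:mono} supplies an existence theorem to go with the uniqueness theorem \cite[Corollary~B]{CHJ}. Our arguments use the finiteness of the basis throughout, and we make no claim about infinite compact groups.

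\section{Background and Preliminaries}\label{s:prelim}

\subsection{Based rings}
Let $\Lambda$ be a unital ring with a finite $\Z$-basis $B$, ordered coordinatewise. For $b\in B$ and $\lambda\in\Lambda_+$ we write $b\prec\lambda$ if the coefficient of $b$ in $\lambda$ is nonzero.

\begin{defin}
We call $\Lambda$ a \emph{based ring} if $\Lambda_+$ is closed under multiplication, $1=\sum_{i\in I}e_i$ is a sum of distinct elements of $B$, and there is an involutive anti-automorphism $*$ permuting $B$ such that $e_i\prec bc$ if and only if $c=b^*$ and $e_ib=b$. We always assume that $e_j\Lambda e_i\neq0$ for all $i,j\in I$.
\end{defin}

Fusion rings are the basic examples; see \cite[Chapter~3]{EGNO}. The $e_i$ are orthogonal idempotents, and $B$ is partitioned by the sets $B_{ji}:=B\cap e_j\Lambda e_i$. Put $B_i:=B\cap\Lambda e_i$ and $h:=\sum_{b\in B}b$. For $b,c,d\in B$ we have the reciprocity law
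\begin{equation}\label{eq:rec}
d\prec bc\iff c\prec b^*d\iff b\prec dc^*.
\end{equation}
Let $(x,y)$ be the sum of the coefficients of the $e_i$ in $y^*x$. This is an inner product on $\Lambda_\R$ for which $B$ is orthogonal and $(bx,y)=(x,b^*y)$. The next lemma is standard Perron--Frobenius theory.

\begin{lemma}\label{l:pf}
\textup{(1)} There are $\kappa>0$ and $\mathbf r\in\Lambda_\R$ with all coefficients positive such that $h\mathbf r=\mathbf rh=\kappa\mathbf r$. The $\kappa$-eigenspace of left multiplication by $h$ on $\Lambda_\R e_i$ is $\R\mathbf re_i$.

\textup{(2)} Let $X\subseteq B_i$ and $g\in B_{ii}$. If $f\prec bg$ and $b\in X$ always imply $f\in X$, then $f\prec bg$ and $f\in X$ always imply $b\in X$.
\end{lemma}

\begin{proof}
(1) By \eqref{eq:rec}, the self-adjoint operator $h$ on $\Lambda_\R e_i$ has a matrix with positive entries. Right multiplication by an element of $B_{ij}$ takes its Perron eigenvector to a nonnegative eigenvector in $\Lambda_\R e_j$. Hence the Perron eigenvalue $\kappa$ does not depend on $i$, and we may take $\mathbf r=\lim_n(h/\kappa)^n$.

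(2) Put $r=\mathbf re_i$. Right multiplication by $g$ commutes with left multiplication by $h$, so for some $m>0$ we have $rg=mr$ and $(\xi g,r)=m(\xi,r)$ for all $\xi\in\Lambda_\R e_i$. Write $r=r'+r''$ with $r'$ supported on $X$ and $r''$ off $X$. The hypothesis gives $r'g\le mr'$, and pairing with $r$ forces equality. Thus $r''g=mr''$ is supported off $X$.
\end{proof}

\subsection{Ordered modules}
A \emph{dimension group} is a directed, unperforated, partially ordered abelian group with the Riesz decomposition property, or equivalently the interpolation property. By \cite{EHS} it is a direct limit of groups $\Z^n$. We write $\id{S}$ for the order ideal generated by $S$, and $|x|\le w$ for $-w\le x\le w$. We use the following facts about a dimension group $G$; see \cite{Goo} for background.
\begin{itemize}
\item[(D1)] Order ideals of $G$ and the quotients by them are dimension groups, and the order ideals form a distributive lattice.
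\item[(D2)] If $x\ge0$ and $0\le v\in\id{x}$, then $\id{v}=\id{t}$ for some $0\le t\le x$. (Write $v=\sum v_k$ with $0\le v_k\le x$, and interpolate $v_k\le t\le x,v$.)
\item[(D3)] If $z$ is an order unit and $\xi\in G_\Q:=G\otimes\Q$, then $|\xi-\xi'|\le z$ for some $\xi'\in G$. (Round the coordinates of $\xi$ in a suitable $\Z^n$.)
\item[(D4)] The order bounded additive maps $\rho:G\to\R$ form a vector lattice, in which $(\rho\wedge\rho')(x)=\inf\{\rho(y)+\rho'(x-y):0\le y\le x\}$ for $x\geq 0$.
\end{itemize}

An \emph{ordered module} is a partially ordered abelian group $M$ that is a left $\Lambda$-module with $\Lambda_+M_+\subseteq M_+$. Note that $y\le b^*by$ for $b\in B_i$ and $y\in e_iM_+$. An \emph{invariant ideal} is an order ideal that is a submodule. The invariant ideal generated by $v\ge0$ is $\id{hv}$.

A \emph{simplicial module} is a finite direct sum of modules $\Lambda e_i$, called its \emph{blocks}. The element $p=e_i$ of a block is its \emph{generator}, and the elements $bp$ with $b\in B_i$ are its \emph{atoms}. A \emph{dimension module} is a direct limit of a sequence of simplicial modules under positive module maps.

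\begin{defin}\label{d:riesz}
A \emph{Riesz module} is an ordered module $M$ that is a dimension group and satisfies the following axiom for every $b\in B$.
\begin{itemize}
\item[(R)] If $w\in M_+$ and $0\le x\le bw$, then there are finitely many $y_j\in M_+$, $c_j\in B$, and $\lambda_j\in\Lambda$ with
\[
w=\sum_jc_jy_j,\qquad x=\sum_j\lambda_jy_j,\qquad 0\le\lambda_j\le bc_j.
\]
\end{itemize}
A Riesz module $M$ is \emph{admissible} if $M/J$ is a flat $\Lambda$-module for every invariant ideal $J$.
\end{defin}

In (R) we may and do assume that $c_j\in B_{i_j}$ and $0\ne y_j\in e_{i_j}M_+$. The axiom is automatic if $b$ is invertible, in the sense that $b^*b$ and $bb^*$ are among the $e_i$. Picking out one term in (R) gives:
\begin{equation}\label{eq:span}
\parbox{.86\textwidth}{if $b\in B_i$, $w\in e_iM_+$, and $0<x\le bw$, then there are $c\in B_{ij}$, $d\prec bc$, and $0\neq y\in e_jM_+$ with $cy\le w$ and $dy\le x$.}
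\end{equation}

\begin{lemma}\label{l:nec}
Dimension modules are admissible. Invariant ideals of an admissible module, and the quotients by them, are admissible.
\end{lemma}

\begin{proof}
In a simplicial module, write $w$ as a sum of atoms $c_jp_j$ and apply Riesz decomposition to $x\le\sum bc_jp_j$. This gives (R), which passes to direct limits. Let $M=\varinjlim P_n$ and let $J$ be an invariant ideal. The atoms of $P_n$ that map into $J$ span a sum of blocks $J_n$, so $M/J=\varinjlim P_n/J_n$ is a limit of projective modules and hence flat.

Axiom (R) passes to an invariant ideal because $y_j\le c_j^*w$. It passes to $M/J$ because $0\le x\le bw+z$ with $z\in J_+$ implies that $x$ is congruent to an element between $0$ and $bw$. If $J'\subseteq J$, then $J/J'$ is flat as the kernel of the surjection $M/J'\to M/J$ of flat modules.
\end{proof}

\subsection{Solutions}
Until the end of Section~\ref{s:main} we fix a simplicial module $P$, with set of atoms $A$, and a submodule $K\subseteq P$.

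\begin{defin}
A \emph{solution} in an ordered module $M$ is a positive module map $\phi:P\to M$ vanishing on $K$. It is \emph{factorable} if it is a finite sum of maps $x\mapsto\alpha(x)y$, where $\alpha$ is a solution in some $\Lambda e_i$ and $y\in e_iM_+$. It is \emph{factorable modulo} an invariant ideal $J$ if the induced solution in $M/J$ is factorable.
\end{defin}

Thus a factorable solution is a solution in a simplicial module followed by a positive module map. Since only finitely many equations are involved, a solution that is factorable modulo a directed union of invariant ideals is factorable modulo one of them.

\section{Technical lemmas for Riesz modules}\label{s:tech}

Throughout this section $M$ is a Riesz module. We first show how to lift inequalities from a quotient, and then introduce the finite combinatorial objects on which we shall induct.

\begin{lemma}\label{l:frob}
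If $b\in B$, $w\geq0$, and $0\le x\le bw$, then there is $0\le w'\le w$ with $w'\le b^*x$ and $x\le bw'$. Consequently, for order ideals $U$ and $V$, we have $\id{bU}\cap V=0$ if and only if $U\cap\id{b^*V}=0$.
\end{lemma}

\begin{proof}
In (R), let $w'$ be the sum of those $c_jy_j$ for which $\lambda_j\neq0$. For these $j$ we have $c_j\le b^*\lambda_j$ by \eqref{eq:rec}.
\end{proof}

\begin{lemma}\label{l:lift}
Let $J$ be an invariant ideal. Suppose that finitely many inequalities $\sum_s\lambda_{ks}y_s\le x_k$, with $\lambda_{ks}\in\Lambda_+$ and $y_s,x_k\in M_+$, hold in $M/J$. Then there are $0\le y_s'\le y_s$ with $y_s-y_s'\in J$ for which they hold in $M$.
\end{lemma}

\begin{proof}
Decreasing the $y_s$ preserves any inequality already achieved, so we may treat one inequality at a time. Write it as $\sum_lb_ly_{s(l)}\le x+z$ with $b_l\in B$ and $z\in J_+$. By Riesz decomposition, $b_ly_{s(l)}=x_l+z_l$ with $x_l\ge0$, $\sum x_l\le x$, and $z_l\in J_+$. Lemma~\ref{l:frob} gives $w_l\in J_+$ with $w_l\le y_{s(l)}$ and $z_l\le b_lw_l$. By interpolation there is $w_s'\in J_+$ with $w_s'\le y_s$ and $w_l\le w'_s$ whenever $s(l)=s$. Put $y_s'=y_s-w_s'$. Then $b_ly'_{s(l)}\le x_l$.
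\end{proof}

\begin{lemma}\label{l:sub}
Let $\phi$ be a solution in $M$ that is factorable modulo $J$, and let $t_a\in J$ satisfy $0\le t_a\le\phi(a)$ for $a\in A$. Then $\phi$ is the sum of a factorable solution and a solution $\phi'$ in $J$ with $\phi'(a)\ge t_a$ for all $a$.
\end{lemma}

\begin{proof}
Write $\phi\equiv\sum_s\alpha_s(\cdot)y_s$ modulo $J$, with $y_s\ge0$. By Lemma~\ref{l:lift} we may arrange that $\sum_s\alpha_s(a)y_s\le\phi(a)-t_a$ for all $a$. Let $\phi'$ be the difference.
\end{proof}

\begin{defin}
Let $C$ be a finite set. A \emph{pattern} over $C$ consists of an index $i\in I$ and a set $T\subseteq B_i\times C$. For $c\in B_{ij}$ put
\[
Tc:=\{(f,\chi): f\prec bc\text{ for some }b\text{ with }(b,\chi)\in T\}.
\]
A pattern $T'\subseteq B_j\times C$ \emph{succeeds} $T$ if $T'\supseteq Tc\cup\{(d,\chi)\}$ for some $c\in B_{ij}$, some $(b,\chi)\in(B_i\times C)\setminus T$, and some $d\prec bc$.
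\end{defin}

\begin{lemma}\label{l:pattern}
There is no infinite sequence of patterns over $C$ each of which succeeds the previous one.
\end{lemma}

\begin{proof}
Otherwise there is a cycle $T=T_0,T_1,\dots,T_n=T$, with associated elements $c_1,\dots,c_n$. Let $(b,\chi)\notin T$ and $d\prec bc_1$ be the data of the first step, and put $X=\{b':(b',\chi)\in T\}$. Any $f\prec dc_2\cdots c_n$ lies in $X$, and satisfies $f\prec bg$ for some $g\prec c_1\cdots c_n$. Since $Tg\subseteq T$, Lemma~\ref{l:pf}(2) gives $b\in X$, a contradiction.
\end{proof}

\begin{lemma}\label{l:pure}
Suppose $M=\bigoplus_{\chi\in C}M_\chi$ is a finite direct sum of order ideals, not necessarily invariant. Call $y\in e_iM_+$ \emph{pure} if each $by$, $b\in B_i$, lies in a single $M_\chi$. Then every element of $M_+$ is a finite sum of elements $cy$ with $c\in B$ and $y$ pure.
\end{lemma}

\begin{proof}
For $S\subseteq C$ put $M_S=\bigoplus_{\chi\in S}M_\chi$. To $w\in e_iM_+$ we attach the pattern $T(w)=\{(b,S):bw\in M_S\}$ over the power set of $C$. If $w$ is not pure, choose $b$ and $S$ such that neither $(b,S)$ nor $(b,C\setminus S)$ lies in $T(w)$. Apply (R) to the component $x$ of $bw$ in $M_S$. For each $j$ choose $d\prec bc_j$. Either $d\prec\lambda_j$ and $dy_j\le x$, or $d\prec bc_j-\lambda_j$ and $dy_j\le bw-x$. In both cases $T(y_j)$ succeeds $T(w)$. By Lemma~\ref{l:pattern} the process terminates.
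\end{proof}

\section{Modules of bounded multiplicity}\label{s:bounded}

In this section we treat admissible modules that resemble the $K_0$-group of a subhomogeneous AF-algebra.

\begin{lemma}\label{l:simple}
Let $N$ be a nonzero admissible module with no invariant ideals other than $0$ and $N$. If $N\cong\Z^n$ as an ordered group, then $N\cong\Lambda e_i$ for some $i$.
\end{lemma}

\begin{proof}
To a minimal positive element $y\in e_iN$ attach the pattern, over a one-point set, consisting of those $b\in B_i$ for which $by$ is minimal. By Lemma~\ref{l:pattern}, choose $y$ so that its pattern has no successor of this form. Suppose that some $by$ is not minimal, and apply \eqref{eq:span} to a minimal $x\le by$. We obtain $y'$ with $cy'=y$ and $dy'=x$. Then $y'$ is minimal and its pattern succeeds that of $y$, a contradiction. So every $by$ with $b\in B_i$ is minimal. These elements span an invariant ideal, so $\lambda\mapsto\lambda y$ maps $\Lambda e_i$ onto $N$.

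Let $E=\{g\in B_{ii}:gy=y\}$. If $g,g'\in E$, then $gg'y=y$ forces $gg'\in E$. Also $y\le g^*gy=g^*y$, so $g^*\in E$ and $g^*g=e_i$. Thus $E$ is a group. Since $N$ is flat and finitely presented, the surjection $\Lambda e_i\to N$ has a section. Let $\sum n_bb$ be the image of $y$ under the section. It is fixed by $E$, so $n_g$ is constant on $E$. Comparing coefficients of $y$ in $\sum n_bby=y$ gives $|E|\,n_{e_i}=1$, so $E=\{e_i\}$. Finally, if $by=b'y$, then $y\le b^*b'y$, so $g\prec b^*b'$ for some $g\in E$, and $b=b'$.
\end{proof}

\begin{propo}\label{p:bounded}
Let $N$ be an admissible module with an order unit $u$. Suppose there is $k\ge1$ such that no $v>0$ satisfies $kv\le u$. Then every solution in $N$ is factorable.
\end{propo}

\begin{proof}
Call a module \emph{good} if every solution in it is factorable. A directed union of good invariant ideals is good, so $N$ has a maximal good invariant ideal. By Lemma~\ref{l:sub}, a Riesz module with a good invariant ideal and a good quotient is good. By Lemma~\ref{l:lift}, the hypothesis passes to quotients. It therefore suffices to find a nonzero good invariant ideal when $N\ne0$.

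\emph{Step 1.} To each nonzero $y\in e_iN_+$ attach the pattern $\{(b,l):l\,by\le u\}$ over $\{1,\dots,k\}$, and choose $y$ whose pattern has no successor of this form. Fix $b\in B_i$. By \eqref{eq:span}, if $0<x\le by$ and $lx\le u$, then $l\,by\le u$. Let $l$ be the largest integer with $l\,by\le u$. Then $l\geq1$, since some $0<x\le by$ satisfies $x\le u$. No $v>0$ has $2v\le by$, as this would give $2lv\le u$. No $v>0$ lies below both $by$ and $u-l\,by$, as this would give $(l+1)v\le u$. Hence
\[
N=\id{by}\oplus\id{u-l\,by}\qquad\text{and}\qquad\id{by}=\id{x}\oplus\id{by-x}\quad\text{for }0\le x\le by.
\]
By (D1) and (D2), the invariant ideal $N'=\id{hy}$ has two properties: each principal order ideal is a direct summand, and $N'$ is generated as an order ideal by positive elements $x$ such that no $v>0$ has $2v\le x$. Both pass to quotients. We show that $N'$ is good.

\emph{Step 2.} Let $\mathfrak M$ be a maximal invariant ideal of $N'$. Suppose that $N'/\mathfrak M$ is written as a finite direct sum of nonzero order ideals. By Lemma~\ref{l:pure} there is a nonzero pure element. It generates $N'/\mathfrak M$ as an invariant ideal, so there are at most $|B|$ summands. Hence $N'/\mathfrak M$ is a finite direct sum of indecomposable order ideals. Each of these is simple by the first property, and contains a minimal positive element by the second, so it is a copy of $\Z$. Lemma~\ref{l:simple} gives $N'/\mathfrak M\cong\Lambda e_j$ for some $j$.

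Now let $\phi$ be a solution in $N'$. It is factorable modulo $\mathfrak M$, and hence modulo some $J=\id{hv}\subseteq\mathfrak M$. The complement $J^\perp$ of $J$ is invariant by Lemma~\ref{l:frob}, it is not contained in $\mathfrak M$, and the component of $\phi$ in $J^\perp$ is factorable. Since $N'$ has an order unit, finitely many of the ideals $J^\perp$ obtained in this way add up to $N'$. Intersecting them and their complements, we split $N'$ into finitely many invariant summands in each of which $\phi$ is factorable.
\end{proof}

\section{Solutions with room to spare}\label{s:room}

Our goal in this section is Proposition~\ref{p:room}. We must keep track of the order ideals $\id{\phi(a)}$, which need not be invariant, and we begin by setting up notation for this.

\subsection{Colored modules}
A \emph{color} is a subset of $A$. A \emph{colored module} is a Riesz module $N$ with a decomposition $N=\bigoplus_{\chi\subseteq A}N_\chi$ into order ideals. For $a\in A$ let $\eps_a$ be the projection onto $\bigoplus_{\chi\ni a}N_\chi$. Invariant ideals and quotients inherit the coloring.

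A \emph{type} is a function $t$ from some $B_i$ to the set of colors. An element $y\in e_iN_+$ \emph{has type} $t$ if $by\in N_{t(b)}$ for all $b\in B_i$. Let $L_t$ be $\Lambda e_i$, with the atom $b$ given the color $t(b)$. A \emph{colored map} is a positive, color-preserving module map $\pi:L\to N$, where $L$ is a finite direct sum of modules $L_t$. By Lemma~\ref{l:pure}, any finite subset of $N$ lies in the image of a colored map that kills no generator.

For types $t$ and $t'$ on $B_i$ and $B_j$, we write $d:t\to t'$ if $d\in B_{ji}$ and $t(f)=t'(c)$ whenever $c\in B_j$ and $f\prec cd$. Equivalently, the atom $d$ of $L_t$ has type $t'$.

\begin{lemma}\label{l:types}
Let $N$ be a colored module.

\textup{(1)} The elements of type $t$ form the positive cone of an order ideal $V_t$ that is a direct summand of $N$. The projections $\eps_t$ onto these summands commute with colored maps.

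\textup{(2)} If $d:t\to t'$, then $\eps_{t'}d=d\eps_t$. For all other $d\in B$ we have $\eps_{t'}d\eps_t=0$.
\end{lemma}

\begin{proof}
(1) Let $W_t$ be the order ideal generated by $(1-e_i)N$ and the sets $b^*N_\chi$ with $b\in B_i$ and $\chi\ne t(b)$. Then $V_t\cap W_t=0$ by Lemma~\ref{l:frob}. A colored map sends atoms of type $t$ into $V_t$. Any other atom $x$ either has $e_ix=0$, or satisfies $x\le b^*x'$ for some $b\in B_i$ and an atom $x'$ whose color is not $t(b)$. So it is sent into $W_t$. As the images of colored maps cover $N$, we get $N=V_t\oplus W_t$.

(2) By (1) it suffices to check this in each $L_{t_0}$. If $d:t\to t'$, then $d^*:t'\to t$ by \eqref{eq:rec}. If also $d':t'\to t''$, then $f:t\to t''$ for each $f\prec d'd$. Hence, when $b'\prec db$, any two of the statements
\[
b:t_0\to t,\qquad b':t_0\to t',\qquad d:t\to t'
\]
imply the third. This proves both claims.
\end{proof}

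Let $\Gamma$ be the subring of $\End_\Z(\bigoplus_tL_t)$ generated by $\Lambda$ and all the $\eps_a$ and $\eps_t$, the sum being taken over all types. By Lemma~\ref{l:types}(1), every colored module is a $\Gamma$-module and colored maps are $\Gamma$-linear. The finite-dimensional algebra $\Gamma_\Q$ is closed under adjoints for a positive definite form, so it is semisimple.

Let $H(N)\subseteq N^A$ be the group of module maps $\psi:P\to N$ with $\psi(K)=0$ and $\psi(a)\in\eps_aN$ for all $a$. By Gordan's lemma, the solutions in $H(L_t)$ form a finitely generated monoid. List generators of these monoids, for all $t$, as $\alpha_s\in H(L_{t_s})$, and define
\[
X(N):=\bigoplus_s\eps_{t_s}N,\qquad \mu:X(N)\to H(N),\qquad \mu(y)(x):=\sum_s\alpha_s(x)y_s.
\]
The map $\mu$ is given by a matrix over $\Gamma$, and it takes positive elements to factorable solutions.

\subsection{Integral and approximate factorizations}

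\begin{lemma}\label{l:integral}
Let $N$ be a flat colored module with an order unit. Let $\phi\in H(N)$ be such that $\phi(a)$ is an order unit of $\eps_aN$ for each $a$. Then $\phi\in\mu(X(N))$.
\end{lemma}

\begin{proof}
We first claim that if $V_t\ne0$, then $H(L_t)$ is generated as a group by solutions. Choose a nonzero positive functional $\tau$ on $N$ with $\tau=\tau\eps_t$. Define a module map $\hat\tau:N\to\Lambda_\R e_i$ by $(\hat\tau(x),\lambda)=\tau(\lambda^*x)$. The coefficient of $b$ in $\hat\tau\phi(a)$ is a positive multiple of $\tau(b^*\phi(a))$. If $a\notin t(b)$, it is zero by Lemma~\ref{l:frob}. If $a\in t(b)$, it is positive, because $V_t\subseteq\id{b^*bV_t}\subseteq\id{b^*\phi(a)}$. Thus $H(L_t)\otimes\R$ has an element all of whose permitted coordinates are positive. Then so does $H(L_t)$, and the claim follows.

Choose a colored map $\pi:L\to N$ whose image $N_1$ contains $\phi(P)$. Since $N$ is flat and $N_1$ is finitely presented, the inclusion $N_1\subseteq N$ factors through a finitely generated free module \cite[\S4C]{Lam}. Hence it equals $\pi'\theta$, where $\theta:N_1\to L'$ is a module map and $\pi':L'\to N$ is a colored map that kills no generator. We now correct $\theta$ so that it preserves colors.

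Define a module map $\sigma:L\to L'$ by $\sigma(p)=\eps_{t_0}\theta\pi(p)$ for each generator $p$, where $t_0$ is the type of $p$. Then $\sigma$ preserves colors and $\pi'\sigma=\pi$. Moreover,
\[
\eps_t\sigma=\eps_t\theta\pi\eps_t\qquad\text{for every type }t.
\]
Indeed, by Lemma~\ref{l:types}(2), both sides send the atom $dp$ to $\eps_t\theta\pi(dp)$ if $d:t_0\to t$, and to $0$ otherwise. Suppose $\pi(x)=0$. For all $c\in B$ and all $t$ we get
\[
\eps_tc^*\sigma(x)=\eps_t\theta\big(\eps_tc^*\pi(x)\big)=0.
\]
Each generator $p'$ of $L'$ has a type, and the coefficient of $p'$ in $c^*\sigma(x)$ is $(c,c)$ times the coefficient of $cp'$ in $\sigma(x)$. Hence $\sigma(x)=0$.

So $\sigma$ induces a color-preserving module map $\theta':N_1\to L'$ such that $\pi'\theta'$ is the inclusion. Then $\theta'\phi\in H(L')$. By the claim, its component in each block is an integer combination of the $\alpha_s$. Therefore $\phi=\pi'\theta'\phi\in\mu(X(N))$.
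\end{proof}

\begin{lemma}\label{l:approx}
Let $N$ be a colored module with an order unit $w$, and let $\phi\in H(N)$ be a solution. For every rational $\delta>0$ there is a positive $y\in X(N)_\Q$ with $|\phi(a)-\mu(y)(a)|\le\delta w$ for all $a$.
\end{lemma}

\begin{proof}
Suppose not. By the Hahn--Banach theorem there are order bounded functionals $F_a$ on $N$ such that $F(\psi):=\sum_aF_a(\psi(a))$ is nonnegative on $\mu(X(N)_+)$ and negative at $\phi$. Put $\omega=\sum_a|F_a|\circ\mathbf r$, so that $\omega\circ h=\kappa\omega$. Let $\mathcal L$ be the smallest rational vector space of functionals that contains the $F_a$ and is closed under $\rho\mapsto\rho^+$, $\rho\mapsto\rho b:=\rho\circ b$, and $\rho\mapsto\rho\eps_a$. It is countable, and each of its elements is bounded by a multiple of $\omega$.

\emph{Step 1: A sequence of colored maps.} Choose a colored map $\pi_1:L_1\to N$ whose image contains $w$. We shall construct colored maps $\pi_n:L_n\to N$ and positive module maps $\iota_n:L_n\to L_{n+1}$ with $\pi_{n+1}\iota_n=\pi_n$. Let $u_1\in L_1\otimes\R$ be $\mathbf r$ applied to the sum of the generators. Let $u_n$ and $u$ be its images in $L_n\otimes\R$ and $N\otimes\R$. For an atom $x$ of $L_n$, write $u_n(x)$ for the coefficient of $x$ in $u_n$, and $\rho(x)$ for $\rho(\pi_nx)$. Put
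\[
m_\rho(x)=\min\big(\rho^+(x),\rho^-(x)\big),\qquad\Delta_n(\rho)=\sum_xu_n(x)m_\rho(x).
\]
Since $m_\rho$ is superadditive, $\Delta_n(\rho)$ decreases with $n$. We arrange that it tends to $0$ for every $\rho\in\mathcal L$.

Given $\rho$ and $L_n$, select in each block an atom $x=bp$ maximizing $u_n(x)m_\rho(x)$. If $m_\rho(x)=0$, leave the block unchanged. Otherwise (D4) gives $\pi_n(x)=z+z'$ with $z,z'\ge0$ and $\rho^-(z)+\rho^+(z')\le m_\rho(x)/2$. Apply (R) to $z\le b\pi_n(p)$. The resulting $y_j$ are pure, since $c_jy_j\le\pi_n(p)$. Replace the block by blocks with generators $p_j\mapsto y_j$, and put $\iota_n(p)=\sum c_jp_j$. Then $\iota_n(x)$ is the sum of positive preimages of $z$ and $z'$, so the contribution of $x$ to $\Delta_n(\rho)$ is at least halved. Hence $\Delta_{n+1}(\rho)\le(1-\frac1{2|B|})\Delta_n(\rho)$. We treat each $\rho\in\mathcal L$ in this way infinitely often.

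\emph{Step 2: A Hilbert space.} For $\rho,\rho'\in\mathcal L$ put
\[
D_n\rho=\sum_x\frac{u_n(x)\rho(x)}{\omega(x)}\,x\in L_n\otimes\R,\qquad
q_n(\rho,\rho')=\rho'(\pi_nD_n\rho)=\sum_x\frac{u_n(x)\rho(x)\rho'(x)}{\omega(x)},
\]
omitting terms with $\omega(x)=0$. On a block $\Lambda e_i$, Lemma~\ref{l:pf}(1) shows that $u_n$ is a multiple of $\mathbf re_i$ and $\omega\pi_n$ is a multiple of $(\,\cdot\,,\mathbf re_i)$. So on each block, $D_n\rho$ is a fixed nonnegative multiple of the vector representing $\rho\pi_n$ for the inner product $(\,\cdot\,,\cdot\,)$. It follows that
\begin{equation}\label{eq:D}
D_n(\rho b)=b^*D_n\rho,\qquad D_n(\rho\eps_a)=\eps_aD_n\rho.
\end{equation}
It also follows that, with respect to $q_n$, the map $\rho\mapsto\rho b$ has adjoint $\rho\mapsto\rho b^*$ and norm bounded independently of $n$, and that $\rho\mapsto\rho\eps_a$ is an orthogonal projection.

By the Cauchy--Schwarz inequality, $q_n(\rho,\rho)$ increases with $n$, and it is bounded. So $q=\lim q_n$ exists. Let $\mathcal H$ be the Hilbert space completion of $(\mathcal L,q)$. The operators above and the maps $D_n$ extend to $\mathcal H$ by continuity, and $q_n\to q$ pointwise on $\mathcal H$. Since $q_n(\rho^+,\rho^-)$ is at most a constant times $\Delta_n(\rho)$, we have
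\begin{equation}\label{eq:orth}
q(\rho^+,\rho^-)=0.
\end{equation}
Also, $|\rho|(u)=\sum_xu_n(x)|\rho(x)|+2\Delta_n(\rho)$, whence $|\rho|(u)\le\omega(u)^{1/2}\|\rho\|$. Thus for each $z\in N$ the functional $\rho\mapsto\rho(z)$ is bounded, and there is a unique $\hat z\in\mathcal H$ with $q(\hat z,\rho)=\rho(z)$ for all $\rho\in\mathcal L$. The map $z\mapsto\hat z$ is additive, and satisfies $\widehat{bz}=\hat zb^*$ and $\widehat{\eps_az}=\hat z\eps_a$.

Let $z\ge0$, and let $\rho_k\to\hat z$ with $\rho_k\in\mathcal L$. By \eqref{eq:orth},
\[
\|\rho_k^-\|^2=-q(\rho_k,\rho_k^-)\le q(\hat z-\rho_k,\rho_k^-)\le\|\hat z-\rho_k\|\,\|\rho_k^-\|.
\]
So $\rho_k^+\to\hat z$, and therefore $D_n\hat z\ge0$.

\emph{Step 3: The contradiction.} Define $\psi_n:P\to L_n\otimes\R$ by $\psi_n(x)=D_n\widehat{\phi(x)}$. By Step~2 and \eqref{eq:D}, this is a positive element of $H(L_n)\otimes\R$. Its component in each block lies in a rational polyhedral cone, and so is a nonnegative real combination of the $\alpha_s$. Hence $F(\pi_n\psi_n)\ge0$. But
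\[
F(\pi_n\psi_n)=\sum_aq_n\big(\widehat{\phi(a)},F_a\big)\longrightarrow\sum_aF_a(\phi(a))<0.\qedhere
\]
\end{proof}

\begin{propo}\label{p:room}
There is an integer $k_0\geq1$, depending only on $\Lambda$, $P$, and $K$, with the following property. Let $N$ be a flat colored module, and let $v\in N_+$ be such that $hv$ is an order unit. If $\phi\in H(N)$ and $\phi(a)\ge k_0\,\eps_ahv$ for all $a$, then $\phi$ is factorable.
\end{propo}

\begin{proof}
Let $\eps$ be the diagonal matrix with entries $\eps_{t_s}$, so that $\mu=\mu\eps$. Since $\Gamma_\Q$ is semisimple, there is a matrix $\nu=\eps\nu$ over $\Gamma_\Q$ with $\mu\nu\mu=\mu$. Choose $n\geq1$ such that $Q=n(\eps-\nu\mu)$ has entries in $\Gamma$. Then $Q$ preserves $X(N)$ and $\mu Q=0$.

For each $\gamma\in\Gamma_\Q$ there is a constant $c$, independent of $N$ and $v$, such that $|x|\le hv$ implies $|\gamma x|\le c\,hv$. This is clear for the generators of $\Gamma$, because $bh$ is at most a multiple of $h$. Let $z=(\eps_{t_s}hv)_s$, which is an order unit of $X(N)$. We obtain integers $k_1,k_2\geq 1$, independent of $N$ and $v$, such that
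\[
|\xi|\le z\ \Longrightarrow\ |Q\xi|\le k_1z,\qquad\text{and}\qquad\mu(z)(a)\le k_2\,\eps_ahv.
\]
Put $k_0=(k_1+1)k_2$.

By Lemma~\ref{l:integral}, $\phi=\mu(y_0)$ for some $y_0\in X(N)$. The map $\phi_1=\phi-(k_1+1)\mu(z)$ is a solution in $H(N)$. By Lemma~\ref{l:approx} there is a positive $y\in X(N)_\Q$ with $|\nu(\phi_1-\mu y)|\le z$. Put
\[
y_1=y+(k_1+1)z+\nu(\phi_1-\mu y).
\]
Then $y_1\ge k_1z$. Since $\phi_1-\mu y$ lies in the rational image of $\mu$, we also have $\mu(y_1)=\phi$. Hence $y_1-y_0=Q\xi$, where $\xi=(y_1-y_0)/n$. By (D3) there is $\xi'\in X(N)$ with $|\xi'-\xi|\le z$. The element
\[
y_0+Q\xi'=y_1+Q(\xi'-\xi)
\]
lies in $X(N)$, is positive, and is sent to $\phi$ by $\mu$.
\end{proof}

\section{The characterization of dimension modules}\label{s:main}

We first combine the two preceding sections to treat solutions whose supports are direct summands, and then reduce the general case to this one.

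\begin{propo}\label{p:split}
Let $N$ be an admissible module with an order unit $u$, and let $\phi$ be a solution such that each $U_a=\id{\phi(a)}$ is a direct summand of $N$. Then $\phi$ is factorable.
\end{propo}

\begin{proof}
Color $N$ by $N_\chi=\bigcap_{a\in\chi}U_a\cap\bigcap_{a\notin\chi}U_a^\perp$, so that $\eps_aN=U_a$. Let
\[
\mathcal V=\{v\in N_+:k_0\,\eps_ahv\le\phi(a)\text{ for all }a\}.
\]
Suppose that $v\in\mathcal V$, that $J$ is an invariant ideal containing $v$, and that $v'\ge0$ satisfies the inequalities defining $\mathcal V$ modulo $J$. Then, modulo $J$,
\[
k_0hv'\le\big(\phi(a)-k_0\,\eps_ahv\big)+k_0(1-\eps_a)hv',
\]
and the right side is positive in $N$. Lemma~\ref{l:lift} lets us replace $v'$ on the left side by a congruent $v''\geq0$ for which these inequalities hold in $N$. Applying $\eps_a$, we get $v+v''\in\mathcal V$.

Taking $J=\id{hv}$ and $v'\in\mathcal V$ shows that the ideals $\id{hv}$, $v\in\mathcal V$, form a directed family. Let $J_0$ be their union. Taking $J=J_0$ and $v=0$ shows that no nonzero positive element of $N/J_0$ satisfies the defining inequalities. Choose $k$ with $k_0\,\eps_ahu\le k\phi(a)$ for all $a$. By unperforation, no $v>0$ in $N/J_0$ satisfies $kv\le u$. So $\phi$ is factorable modulo $J_0$ by Proposition~\ref{p:bounded}, and hence modulo $\id{hv}$ for some $v\in\mathcal V$.

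Apply Lemma~\ref{l:sub} with $t_a=k_0\,\eps_ahv$. The remainder $\phi'$ is a solution in $\id{hv}$ with $k_0\,\eps_ahv\le\phi'(a)\le\phi(a)$. It is factorable by Proposition~\ref{p:room}.
\end{proof}

\begin{theor}\label{t:main}
Let $\Lambda$ be a based ring and $M$ a countable ordered $\Lambda$-module. Then $M$ is a dimension module if and only if the following hold:
\begin{itemize}
\item[(1)] $M$ is a dimension group.
\item[(2)] $M$ satisfies \textup{(R)} for every $b\in B$.
\item[(3)] $M/J$ is a flat $\Lambda$-module for every invariant ideal $J$.
\end{itemize}
\end{theor}

\begin{proof}
Necessity is Lemma~\ref{l:nec}. For sufficiency, we first show that every solution $\phi$ in every admissible module $M$ is factorable. Put $U_a=\id{\phi(a)}$. For a pattern $T\subseteq B_i\times A$ let
\[
V(T)=\{y\in e_iM_+:by\in U_a\text{ for all }(b,a)\in T\},
\]
and say that $T$ \emph{occurs} if $V(T)\ne\{0\}$. We induct on the number of patterns that occur. If none occurs, then $M=0$.

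Otherwise, by Lemma~\ref{l:pattern}, choose an occurring pattern $T\subseteq B_i\times A$ no successor of which occurs. Then
\begin{equation}\label{eq:decide}
\id{bv}\cap U_a=0\qquad\text{for all }v\in V(T)\text{ and }(b,a)\in(B_i\times A)\setminus T.
\end{equation}
Indeed, if $0<x\le bv$ and $x\in U_a$, then \eqref{eq:span} shows that $Tc\cup\{(d,a)\}$ occurs.

Let $J$ be the directed union of the ideals $\id{hv}$ with $v\in V(T)$. By Lemma~\ref{l:lift}, any pattern that occurs for the induced solution in $M/J$ is witnessed in $M$ by an element outside $J$. In particular, $T$ does not occur in $M/J$. By induction $\phi$ is factorable modulo $J$, and hence modulo $N=\id{hv}$ for some $v\in V(T)$. By \eqref{eq:decide},
\[
U_a\cap N=\sum_{b:\,(b,a)\in T}\id{bv},
\]
and this is a direct summand of $N$, with complement the sum of the remaining $\id{bv}$. By (D2) it equals $\id{t_a}$ for some $0\le t_a\le\phi(a)$. Lemma~\ref{l:sub} writes $\phi$ as a factorable solution plus a solution $\phi'$ in $N$ with $\id{\phi'(a)}=U_a\cap N$. By Proposition~\ref{p:split}, $\phi'$ is factorable. This completes the induction.

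We finish as in \cite{She,EHS}. Enumerate $\bigcup_ie_iM_+$ as $x_1,x_2,\dots$, and put $P_1=0$. Given a positive module map $\phi_n:P_n\to M$, apply the above with $P=P_n$ and $K=\ker\phi_n$. This factors $\phi_n$ through a positive module map $P_n\to P'$ that kills $\ker\phi_n$, with $P'$ simplicial. Form $P_{n+1}$ by adding to $P'$ a block whose generator is sent to $x_n$. The resulting map $\varinjlim P_n\to M$ is injective and maps the positive cone onto $M_+$, so it is an isomorphism.
\end{proof}

\begin{examp}\label{e:fib}
Condition (2) does not follow from (1) and (3). Let $\Lambda=\Z[g]/(g^2-g-1)$ be the Fibonacci fusion ring. Let $M=\Q^2$ with the usual order, and let $g$ act by
\[
\begin{pmatrix}1/2&5/4\\1&1/2\end{pmatrix}.
\]
Since $\Lambda$ is a principal ideal domain, (3) holds. For $w=(1,0)$ and $x=(1/2,0)$ we have $x\le gw$. An element $w'$ as in Lemma~\ref{l:frob} would equal $(t,0)$ with $t\le1/4$ and $t\ge1$. So (R) fails.
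\end{examp}

\begin{examp}\label{e:flat}
Condition (3) cannot be weakened to flatness of $M$. Let $\Lambda=\Z[g]/(g^2-1)$, for which (R) is automatic. Let $M=\Z[\frac12]\oplus\Z[\frac12]\oplus\Lambda$, with $g$ acting trivially on the first two summands. This module is flat. Put $J=0\oplus\Z[\frac12]\oplus\Z(1-g)$, and declare $(s,t,\lambda)>0$ if either $s>0$, or the element lies in $J$ and $t>0$. Then $M$ is a lexicographic extension of two noncyclic simple dimension groups, and so is a dimension group. But $M/J\cong\Z[\frac12]\oplus\Z$, with trivial action, is not flat.
\end{examp}

\section{Actions of fusion categories and finite groups}\label{s:actions}

Let $\cC$ be a unitary fusion category. Let $Q_i$, $i\in I$, represent the finitely many Morita classes of indecomposable Q-systems in $\cC$, with $Q_0$ the unit object. The simple $Q_i$-$Q_j$ bimodules form the basis of a based ring $\Lambda(\cC)$, in which the product is the relative tensor product and $*$ is duality. An action of $\cC$ on a unital $C^*$-algebra $\mathfrak A$ has a generalized crossed product for each $Q_i$. The direct sum $M$ of their ordered $K_0$-groups is a module over $\Lambda(\cC)$, and we order the product so that it is a left module. The invariant of \cite{CHJ} amounts to $M$ together with the class $u$ of $\mathfrak A$ in $e_0M=K_0(\mathfrak A)$. An \emph{AF-action} is an inductive limit of actions on finite-dimensional $C^*$-algebras under unital embeddings. By \cite[Theorem~A]{CHJ}, two AF-actions are equivalent if and only if their invariants are isomorphic.

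We use the following facts from \cite[\S\S2--4]{CHJ}. Actions on finite-dimensional algebras correspond to pairs $(\mathcal M,m)$, where $\mathcal M$ is a finitely semisimple unitary module category and $m$ is an object containing every simple object; the algebra is $\End(m)$. The invariant of such an action is a simplicial module with one block for each indecomposable summand of $\mathcal M$, pointed by $[m]$, and every simplicial module arises from some $\mathcal M$. Every positive module map is induced by a module functor, and a module functor taking $m$ to $m'$ gives a unital equivariant homomorphism. Finally, the invariant commutes with inductive limits.

\begin{theor}\label{t:range}
Let $\cC$ be a unitary fusion category, $M$ a nonzero countable ordered $\Lambda(\cC)$-module, and $u\in e_0M$. Then $(M,u)$ is the invariant of an AF-action of $\cC$ if and only if $u$ is an order unit of $e_0M$ and $M$ satisfies \textup{(1)--(3)} of Theorem~\ref{t:main}.
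\end{theor}

\begin{proof}
The invariant of an AF-action is a dimension module, which gives necessity. Conversely, write $M=\varinjlim P_n$ by Theorem~\ref{t:main}. After factoring out the blocks that map to zero in $M$, no connecting map kills an atom. After discarding finitely many terms, we may lift $u$ to a positive $u_1\in e_0P_1$ with $e_0hu_1\le ku_1$ for some $k$. Let $u_n$ be the image of $u_1$ in $P_n$, and let $P_n'$ be the sum of the blocks in which $u_n$ has a nonzero component. The $P_n'$ form a subsystem with limit $\id{hu}=M$, and $u_n$ involves every atom of $e_0P_n'$. So $(P_n',u_n)$ is the invariant of a pair $(\mathcal M_n,m_n)$, and the connecting maps are induced by unital equivariant embeddings. The limit action has invariant $(M,u)$.
\end{proof}

\begin{corol}\label{c:groups}
Let $G$ be a finite group.

\textup{(1)} Let $\cC=\mathrm{Hilb}(G)$, and let $b_0$ be the basis element that induces the restriction map $K_0(\mathfrak A\rtimes G)\to K_0(\mathfrak A)$. A pair $(M,u)$ as in Theorem~\ref{t:range} comes from an inductive limit action of $G$ on a unital AF-algebra if and only if $M$ is admissible and $u$ is an order unit of $e_0M$ lying in $b_0M_+$.

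\textup{(2)} A nonzero countable ordered module $M$ over the representation ring $R(G)$, with an element $u\in M_+$, is the invariant $(K_0^G(\mathfrak A),[1])$ of a locally representable action on a unital AF-algebra if and only if $M$ is admissible and $M=\id{hu}$.
\end{corol}

\begin{proof}
(1) The algebra $\mathfrak A$ is a finitely generated projective module over $\mathfrak A\rtimes G$, so $u\in b_0M_+$ is necessary. Conversely, in the preceding proof we may take $u_1\in b_0(P_1)_+$. Then $m_1$ has a $G$-equivariant structure, which the module functors transport to each $m_n$. So $G$ acts compatibly by automorphisms on the algebras $\End(m_n)$.

(2) For nonzero unitary representations $V_s$, the invariant of $\bigoplus_s\End(V_s)$ is a simplicial module pointed by $([V_s])_s$, and this gives necessity. Conversely, choose $P_n'$ and $u_n$ as in the preceding proof, omitting the condition $e_0hu_1\le ku_1$. The components of $u_n$ are nonzero representations $V_s$. A connecting map is a matrix of representations $W_{ts}$, and the components of $u_{n+1}$ are $\bigoplus_sW_{ts}\otimes V_s$. This gives the required equivariant embeddings.
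\end{proof}

For $G=\Z/p$ with $p$ prime, the invariant consists of $M_0=K_0(\mathfrak A)$ and $M_1=K_0(\mathfrak A\rtimes G)$, the automorphisms $g_0$ and $g_1$ induced by the action and the dual action, and the induction and restriction maps $f_0:M_0\to M_1$ and $f_1:M_1\to M_0$. With indices taken modulo $2$, the relations in $\Lambda$ are
\[
g_i^p=e_i,\qquad f_ig_i=f_i=g_{i+1}f_i,\qquad f_{i+1}f_i=e_i+g_i+\dots+g_i^{p-1}.
\]

\begin{corol}\label{c:zp}
Let $M_0$ and $M_1$ be nonzero countable dimension groups with positive maps $g_i$ and $f_i$ satisfying these relations, and let $u\in f_1((M_1)_+)$ be an order unit of $M_0$. These data come from an inductive limit action of $\Z/p$ if and only if the following hold:
\begin{itemize}
\item[(1)] If $w\in(M_i)_+$ and $0\le x\le f_iw$, then there are $w'\in(M_i)_+$ and $0\le y_k\le y$ in $M_{i+1}$ with $w'+f_{i+1}y\le w$ and $x=f_iw'+\sum_{k=0}^{p-1}g_{i+1}^ky_k$.
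\item[(2)] For every invariant ideal $J_0\oplus J_1$, the following sequence is exact:
\[
J_0\xrightarrow{1-g_0}J_0\xrightarrow{f_0}J_1\xrightarrow{1-g_1}J_1\xrightarrow{f_1}J_0\xrightarrow{1-g_0}J_0.
\]
\end{itemize}
\end{corol}

\begin{proof}
Condition (1) is (R) for $b=f_i$, with the terms collected. To recover (R), decompose $y$ so that each $y_k$ is a partial sum. The other basis elements are invertible.

For the module $\Lambda$, the sequence in (2) is a periodic exact complex of projective right modules. So it is exact for every flat module, and (2) is necessary. Conversely, (2) implies exactness for each quotient $N=M/J$, by the long exact sequence in homology. We must show that the torsion-free module $N$ is flat.

The ring $\Lambda[1/p]$ is a product of matrix rings over Dedekind domains, so $N[1/p]$ is flat. The periodic complex is a projective resolution of $T_i=e_i\Lambda/f_{i+1}\Lambda$. Hence $\Tor_n(T_i,N)=0$ for $n\ge1$, and $T_i\otimes_\Lambda N=N_i/\ker(1-g_i)$. The map $1-g_i$ is injective on this group and on $T_i$. So $S_i=T_i/(1-g_i)T_i\cong\Z/p$ satisfies $\Tor_n(S_i,N)=0$ for $n\ge1$. The $S_i$ are the only simple right modules killed by $p$, so the same vanishing holds for every right module that is a finite $p$-group. If $Y$ is a finitely generated right module without $p$-torsion, it follows that $p$ acts injectively on $\Tor_1(Y,N)$. This group vanishes after inverting $p$, so it is zero. Thus $N$ is flat, and Corollary~\ref{c:groups}(1) applies.
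\end{proof}

We conclude with a class of modules for which (R) comes for free, so that flatness is the only obstruction.

\begin{corol}\label{c:strict}
Let $M$ be a countable flat module over a based ring, and let $\Delta$ be a Choquet simplex. Suppose there are additive maps $\theta_i:e_iM\to\operatorname{Aff}(\Delta)$ with dense range, and numbers $d(b)>0$, such that $\theta_j(bx)=d(b)\theta_i(x)$ for $b\in B_{ji}$ and $x\in e_iM$. Order $e_iM$ by declaring $x>0$ when $\theta_i(x)$ is strictly positive. Then $M$ is a dimension module.
\end{corol}

\begin{proof}
Each $e_iM$ is a simple dimension group \cite[Chapter~14]{Goo}, so the only invariant ideals are $0$ and $M$. To check (R), we may assume that $b\in B_{ji}$, $w\in e_iM$, and $0<x<bw$. Choose $w_1\in e_iM$ with $\theta_i(w_1)$ within $\delta$ of $\theta_j(x)/d(b)-2\delta$. For small $\delta>0$, the elements $w_1$, $y=x-bw_1$, and $w_2=w-w_1-b^*y$ are positive. Now $w=w_1+w_2+b^*y$ and $x=bw_1+e_jy$, and $e_j\le bb^*$.
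\end{proof}

A fusion category is \emph{torsion-free} if $I$ is a single point, in which case $\Lambda(\cC)$ is its fusion ring.

\begin{corol}\label{c:mono}
Let $\cC$ be a torsion-free unitary fusion category, with Frobenius--Perron dimension $d$. Let $\mathfrak A$ be a simple, unital, infinite-dimensional AF-algebra with a unique tracial state $\tau$. The equivalence classes of AF-actions of $\cC$ on $\mathfrak A$ correspond bijectively to the flat $\Lambda(\cC)$-module structures on $K_0(\mathfrak A)$ satisfying $\tau(bx)=d(b)\tau(x)$, taken up to automorphisms of $(K_0(\mathfrak A),K_0(\mathfrak A)_+,[1])$.
\end{corol}

\begin{proof}
Given an AF-action, $K_0(\mathfrak A)$ is flat and each $\tau\circ b$ is a positive multiple of $\tau$. The multiples form a positive character of $\Lambda(\cC)$, which must be $d$. Conversely, any such module structure is realized by Corollary~\ref{c:strict} and Theorem~\ref{t:range}, on an algebra that is isomorphic to $\mathfrak A$ by \cite{Ell}. The correspondence is injective by \cite[Theorem~A]{CHJ}.
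\end{proof}

For the Fibonacci category, flatness is automatic. So $\mathfrak A$ carries an AF-action of this category if and only if $K_0(\mathfrak A)$ has an endomorphism $g$ with $g^2=g+1$ and $\tau\circ g=\frac{1+\sqrt5}{2}\,\tau$.

\end{document}
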